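\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hn}{\mathbb{H}_n}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\lc}{\lesssim}
\newcommand{\CC}{\mathrm{CC}}

\begin{document}

\title[Spectral multipliers on the Heisenberg group]{A short proof of the $p$-sensitive multiplier theorem on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"uller, Niedorf, Seeger and Stovall proved that a spectral multiplier of the sub-Laplacian on $\Hn$ satisfying a H\"ormander condition of order $\alpha>d\,|\frac1p-\frac12|$, $d=2n+1$, is bounded on $L^p$ when $1<p\le\frac{2(d+1)}{d+4}$. We give a short proof, which works in the larger range $1<p\le \frac{2d}{d+2}$ and needs neither a parametrix nor Fourier integral operators. The missing restriction theorem is replaced by an elementary inequality in the central variable. This inequality has a loss, which is recovered by localizing in the horizontal variables.
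\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Hn=\R^{2n}\times\R$ be the Heisenberg group, with product
\[
(x,u)(x',u')=(x+x',\,u+u'+\tfrac12\langle Jx,x'\rangle),
\]
where $J$ is block diagonal with $n$ blocks $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Its topological dimension is $d=2n+1$, and its homogeneous dimension for the dilations $(x,u)\mapsto(rx,r^2u)$ is $Q=2n+2$. We study functions of the sub-Laplacian
\[
L=-\sum_{i=1}^{2n}X_i^2,\qquad X_i=\partial_{x_i}+\tfrac12(Jx)_i\,\partial_u .
\]
The smoothness of a continuous multiplier $m$ on $(0,\infty)$ is measured by
\[
\|m\|_{\alpha}=\sup_{t>0}\|\eta\, m(t\,\cdot)\|_{L^2_\alpha(\R)},
\]
where $L^2_\alpha$ is the Sobolev space and $0\ne\eta\in C_c^\infty((0,\infty))$. Different choices of $\eta$ give equivalent norms. Throughout,
\[
\alpha(p)=d\,\big|\tfrac1p-\tfrac12\big|.
\]

Christ \cite{Ch} and Mauceri--Meda \cite{MM} showed that $m(\sqrt L)$ is bounded on $L^p$ for all $1<p<\infty$ if $\|m\|_\alpha<\infty$ for some $\alpha>Q/2$. M\"uller--Stein \cite{MSt} and Hebisch \cite{He} lowered this threshold to $d/2$. For an individual $p$ the threshold cannot be smaller than $\alpha(p)$, by \cite{MMN}. In Euclidean space one reaches $\alpha(p)$, for a range of $p$, by the argument of Fefferman and Stein \cite{Fe}, which starts from the Stein--Tomas restriction theorem. On $\Hn$, however, M\"uller \cite{Mu} found that the restriction theorem fails for every $p>1$. Niedorf \cite{Ni1} reached $\alpha(p)$ on groups of Heisenberg type with center of dimension $d_2$, for $1<p\le\frac{2(d_2+1)}{d_2+3}$. This range is empty for $\Hn$.

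The case of $\Hn$ was recently treated by M\"uller, Niedorf, Seeger and Stovall \cite[Thm.~1.1]{MNSS}, for $1<p\le\frac{2(d+1)}{d+4}$ and the dual exponents. Their proof splits the wave parametrix of \cite{MSe} into a two-parameter family of Fourier integral operators and analyzes each of them near its part of the singular support. We show that this analysis can be avoided. Since $\frac{2d}{d+2}>\frac{2(d+1)}{d+4}$, the following statement contains their theorem. On $\mathbb H_1$, for example, the endpoint moves from $8/7$ to $6/5$.

\begin{theorem}\label{thm:mult}
Let $n\ge1$, and let $1<p\le\frac{2d}{d+2}$ or $\frac{2d}{d-2}\le p<\infty$. If $\alpha>\alpha(p)$, then
\[
\|m(\sqrt L)f\|_{L^p(\Hn)}\le C_{p,\alpha,\eta}\,\|m\|_\alpha\,\|f\|_{L^p(\Hn)} .
\]
\end{theorem}

\begin{corollary}\label{cor:BR}
Let $1\le p\le\frac{2d}{d+2}$ or $\frac{2d}{d-2}\le p\le\infty$, and let $\nu>\alpha(p)-\frac12$. Then $(1-R^{-2}L)_+^\nu$ and $(1-R^{-1}\sqrt L)_+^\nu$ are bounded on $L^p(\Hn)$, uniformly in $R>0$.
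\end{corollary}

As in \cite{MNSS}, both results are deduced from a square function estimate. Ours also implies the one proved there; see Remark~\ref{rem:square}.

\begin{theorem}\label{thm:square}
Let $\frac{2d}{d-2}<q\le\infty$, and let $\psi$ be real, smooth and supported in $[\frac12,2]$. Then, for $R\ge1$ and $f\in\cS(\Hn)$,
\[
\Big\|\Big(\int_{-R}^R\big|e^{it\sqrt L}\psi(\sqrt L)f\big|^2dt\Big)^{1/2}\Big\|_q\le C_{q,\psi}\,R^{\alpha(q)}\|f\|_q .
\]
\end{theorem}

\subsubsection*{On the method and its sources}
Put $p=q'$ and $\gamma=\frac1p-\frac12$. We decompose according to the size $\delta$ of the frequency dual to $u$, where $R^{-1}\lc\delta\lc1$. The corresponding piece of the wave kernel essentially lives where $|x|\lc\delta^{-1}$ and $|u|\lc R^2$. Passing from $L^2$ to $L^p$ on such a box costs $(\delta^{-2n}R^2)^\gamma$. A restriction theorem would give the $L^p\to L^2$ bound $\delta^\gamma$ for the dual operator. This scheme, including the shape of the boxes, is due to Niedorf \cite{Ni1}, and his is the argument closest to ours.

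The new point is that a weaker bound suffices. Interpolation between $L^1$ and $L^2$ in the variable $u$ alone gives $\delta^\gamma(R\delta)^{1/p'}$. The extra factor $(R\delta)^{1/p'}$ reflects M\"uller's counterexample, but it is large only when the box is narrow. Indeed,
\[
(\delta^{-2n}R^2)^{\gamma}\cdot\delta^\gamma(R\delta)^{1/p'}=R^{d\gamma}(R\delta)^{\frac12-2n\gamma},
\]
and the last exponent is negative in our range.

The individual tools are known. The $L^1$ endpoint of the interpolation is the computation behind the mixed norm restriction theorem of \cite{Mu}. The $L^2$ endpoint is Gallagher's proof of the large sieve \cite{Ga}; related discrete norms of multipliers occur in \cite{CS,Ni2}. Curvature enters only through Lemma~\ref{lem:proj}(ii), a local non-endpoint case of the projection bounds of Stempak--Zienkiewicz \cite{SZ} and Koch--Ricci \cite{KR}. We prove it by the method of Jeong, Lee and Ryu \cite{JLR}, which becomes very short in the local case. The summation over scales in Lemma~\ref{lem:scales} follows Seeger \cite{Se}; see also Carbery \cite{Ca}.

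\subsubsection*{A guide through the paper}
Section~\ref{sec:conseq} derives Theorem~\ref{thm:mult} and Corollary~\ref{cor:BR} from Theorem~\ref{thm:square}, whose proof occupies Sections~\ref{sec:loc}--\ref{sec:key}. No result of \cite{MNSS} or \cite{MSe} is used. Apart from textbook inequalities, we quote only Hulanicki's theorem, the sharp function inequality, finite propagation speed, and the Laguerre expansion of the twisted Laplacian. Each is stated where it is first needed.

\section{Consequences of the square function estimate}\label{sec:conseq}

Let $|z|_\CC$ be the Carnot--Carath\'eodory distance from $z\in\Hn$ to the origin, and let $B_R=\{|z|_\CC\le R\}$. Then $|B_R|=cR^Q$ and $B_R\subset\{|x|\le R,\ |u|\le R^2\}$. The balls of $\Hn$ are the left translates of these sets. Let $\cM$ be the associated Hardy--Littlewood maximal operator, and put
\[
g^\#(z)=\sup_{B\ni z}\,\inf_{c\in\mathbb C}\frac1{|B|}\int_B|g-c|.
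\]
The Fefferman--Stein inequality states that $\|g\|_q\lc\|g^\#\|_q$ for $g\in\cS(\Hn)$ and $1<q<\infty$; see \cite{FS}, and \cite{Ma} for spaces of homogeneous type.

Hulanicki's theorem \cite{Hu} states that if $G$ is smooth and supported in $[\frac14,4]$, then $G(\sqrt L)f=f*K$ with $K\in\cS(\Hn)$, and each Schwartz seminorm of $K$ is controlled by some $C^M$ norm of $G$. By dilation, the kernel $K_j$ of $G(2^{-j}\sqrt L)$ therefore satisfies, for a fixed $M$,
\begin{equation}\label{eq:hul}
|K_j|+2^{-j}\sum_i|X_iK_j|\lc\|G\|_{C^M}\,\omega_j,\qquad \omega_j(z)=\frac{2^{jQ}}{(1+2^j|z|_\CC)^{Q+1}} .
\end{equation}

In this section we assume Theorem~\ref{thm:square}, and we choose $\psi$ so that $\sum_{j\in\Z}\psi(2^{-j}\rho)^2=1$ for $\rho>0$. Let $F\in L^2(\R)$ have Fourier transform supported in $[-R,R]$, where $R\ge1$. Then $\|F^{(k)}\|_\infty\lc R^{k+1/2}\|F\|_2$. Moreover $F(\rho)=\frac1{2\pi}\int_{-R}^R\widehat F(t)e^{it\rho}dt$, so Cauchy--Schwarz, Theorem~\ref{thm:square} and dilation invariance give
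\begin{equation}\label{eq:single}
\|(\psi F)(2^{-j}\sqrt L)\|_{q\to q}\lc R^{\alpha(q)}\|F\|_2,\qquad \tfrac{2d}{d-2}<q\le\infty,\quad j\in\Z .
\end{equation}
Adding up different scales $j$ costs only a logarithm.

\begin{lemma}\label{lem:scales}
Let $\frac{2d}{d-2}<q<\infty$ and $R\ge1$. For $j$ in a finite subset of $\Z$, let $\|F_j\|_2\le1$, let $\widehat{F_j}$ be supported in $[-R,R]$, and put $T_j=(\psi F_j)(2^{-j}\sqrt L)$. Then
\[
\Big\|\sum_jT_j\Big\|_{q\to q}\lc R^{\alpha(q)}\log(2R),
\]
with a constant independent of the finite set.
\end{lemma}

\begin{proof}
Let $f\in\cS(\Hn)$ and $T^\star f=\sup_j|T_jf|$. Choose a smooth $\chi$ supported in $[\frac14,4]$ and equal to $1$ on $[\frac12,2]$. By \eqref{eq:single},
\begin{equation}\label{eq:sup}
\|T^\star f\|_q^q\le\sum_j\|T_jf\|_q^q\lc R^{q\alpha(q)}\sum_j\|\chi(2^{-j}\sqrt L)f\|_q^q\lc R^{q\alpha(q)}\|f\|_q^q .
\end{equation}
The last step is interpolation between the spectral theorem ($q=2$) and \eqref{eq:hul} ($q=\infty$).

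The kernel $K_j$ of $T_j$ satisfies \eqref{eq:hul} with $R^N$ in place of $\|G\|_{C^M}$, where $N=M+1$. Fix a ball $B$ of radius $r$ and a point $z_0\in B$. We divide the indices $j$ into three classes.

If $2^jr<R^{-N}$, then $|X_iT_jf|=|f*X_iK_j|\lc R^N2^j\cM f(z_0)$ on $B$. Integrating along horizontal geodesics from the center, we see that $T_jf$ oscillates on $B$ by $O(R^N2^jr\,\cM f(z_0))$. These bounds add up to $O(\cM f(z_0))$.

There are $O(\log 2R)$ indices with $R^{-N}\le2^jr\le R^N$. For each of them, the mean of $|T_jf|$ over $B$ is at most $\cM(T^\star f)(z_0)$.

Finally, let $T'$ be the sum of the $T_j$ with $2^jr>R^N$, and let $2B$ be the concentric ball of radius $2r$. Since $\|T'\|_{2\to2}\lc R^{1/2}$, the mean of $|T'(f\one_{2B})|$ over $B$ is $O(R^{1/2}\cM(|f|^2)(z_0)^{1/2})$. On $B$ we also have $|T_j(f\one_{(2B)^c})|\lc R^N(2^jr)^{-1}\cM f(z_0)$, and these bounds add up to $O(\cM f(z_0))$.

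Altogether,
\[
\Big(\sum_jT_jf\Big)^\#\lc R^{1/2}\cM(|f|^2)^{1/2}+\log(2R)\,\cM(T^\star f).
\]
Since $q>2$ and $\alpha(q)>1$, the lemma follows from \eqref{eq:sup}, the maximal theorem and the Fefferman--Stein inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
By duality we may assume $p\ge\frac{2d}{d-2}$. Choose a finite $q>p$ with $\alpha(q)<\alpha$. As $\|m\|_\infty\lc\|m\|_\alpha$, interpolation with $L^2$ shows that it suffices to bound $m(\sqrt L)$ on $L^q$.

Put $m_j=\psi\,m(2^j\cdot)$, so that $m=\sum_j(\psi m_j)(2^{-j}\cdot)$. Write $m_j=\sum_{\ell\ge0}F_{j,\ell}$, where $\widehat{F_{j,\ell}}$ is the restriction of $\widehat{m_j}$ to $|t|\le1$ if $\ell=0$, and to $2^{\ell-1}<|t|\le2^\ell$ if $\ell\ge1$. Then $\|F_{j,\ell}\|_2\lc2^{-\ell\alpha}\|m\|_\alpha$, and the series converges uniformly. Lemma~\ref{lem:scales} gives
\[
\Big\|\sum_{|j|\le j_0}(\psi m_j)(2^{-j}\sqrt L)\Big\|_{q\to q}\lc\sum_{\ell\ge0}(\ell+1)\,2^{\ell(\alpha(q)-\alpha)}\|m\|_\alpha\lc\|m\|_\alpha .
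\]
As $j_0\to\infty$, these operators converge strongly on $L^2$ to $m(\sqrt L)$. Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BR}]
We may assume that $R=1$ and $p>2$. Let $\alpha(p)<\alpha<\nu+\frac12$, and let $m(\rho)=(1-\rho^a)_+^\nu-e^{-\rho^2}$ with $a\in\{1,2\}$. The pieces $m_j=\psi\,m(2^j\cdot)$ satisfy $\|m_j\|_{L^2_\alpha}\lc2^{-|j|}$. For $p<\infty$ we apply Theorem~\ref{thm:mult}. For $p=\infty$ we apply \eqref{eq:single} to each $F_{j,\ell}$ and sum in $j$ and $\ell$. The remaining term $e^{-L}$ is a contraction on every $L^p$.
\end{proof}

\begin{remark}\label{rem:square}
Let $I\subset\R\setminus\{0\}$ be compact, $\beta\in C_c^\infty(\R)$ and $\lambda\ge1$. For $q>\frac{2(d+1)}{d-2}$, \cite[Thm.~1.3]{MNSS} says that $f\mapsto e^{it\sqrt L}\beta(t\sqrt L/\lambda)f$ maps $L^q$ to $L^q(L^2(I))$ with norm $O(\lambda^{\alpha(q)-1/2})$. Theorem~\ref{thm:square} gives this for all $q>\frac{2d}{d-2}$.

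To see this, insert $\sum_j\psi_j^2$, where $\psi_j=\psi(2^{-j}\sqrt L)$. For $j\ge0$, dilation shows that $e^{it\sqrt L}\psi_j$ has norm $O(2^{j(\alpha(q)-1/2)})$. The operators $\beta(t\sqrt L/\lambda)\psi_j$, $t\in I$, vanish unless $2^j\lc\lambda$, and their kernels are $O(\omega_j)$ uniformly in $t$. By Minkowski's inequality they are uniformly bounded on $L^q(L^2(I))$, so the terms with $j\ge0$ have the required sum. The terms with $j<0$ add up to $\beta(0)e^{-L}$ plus an operator whose kernel, by \eqref{eq:hul}, is $O(\sum_{j\in\Z}2^{-|j|}\omega_j)$ uniformly in $t$ and $\lambda$. They contribute $O(1)$.
\end{remark}

\section{First localizations}\label{sec:loc}

We turn to Theorem~\ref{thm:square}. From now on,
\[
p=q'\in\big[1,\tfrac{2d}{d+2}\big),\qquad \gamma=\tfrac1p-\tfrac12>\tfrac1d .
\]
For a bounded, compactly supported function $\ff(z,t)=f_t(z)$ on $\Hn\times[-R,R]$, put
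\[
W\ff=\int_{-R}^Re^{it\sqrt L}\psi(\sqrt L)f_t\,dt,\qquad
\|\ff\|=\Big\|\Big(\int_{-R}^R|f_t|^2dt\Big)^{1/2}\Big\|_p .
\]
By duality, we have to show that $\|W\ff\|_p\lc R^{d\gamma}\|\ff\|$.

We use finite propagation speed \cite{Me}: if $g\in L^2$ is supported in $B_r$, then $\cos(t\sqrt L)g$ and $L^{-1/2}\sin(t\sqrt L)g$ are supported in $B_{r+|t|}$.

\begin{lemma}\label{lem:loc}
It suffices to prove that
\begin{equation}\label{eq:local}
\|W\ff\|_{L^p(B_{3R})}\lc R^{d\gamma}\|\ff\|\qquad\text{if every $f_t$ is supported in }B_R .
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma,\tilde\sigma\in\cS(\Hn)$ be the kernels of $\psi(\sqrt L)$ and $\sqrt L\,\psi(\sqrt L)$. The kernel of $e^{it\sqrt L}\psi(\sqrt L)$ is
\[
\kappa_t=\cos(t\sqrt L)\sigma+iL^{-1/2}\sin(t\sqrt L)\tilde\sigma .
\]
For $|t|\le R$, both operators on the right have norm at most $R$ on $L^2$. The parts of $\sigma,\tilde\sigma$ in $B_R$ contribute nothing outside $B_{2R}$. The parts in $B_{2^{l+1}R}\setminus B_{2^lR}$, $l\ge0$, have $L^2$ norm $O((2^lR)^{-Q/2-1})$, and their contribution is supported in $B_{2^{l+2}R}$. By Cauchy--Schwarz this contribution has $L^1$ norm $O(2^{-l})$. Hence $\|\kappa_t\one_{B_{2R}^c}\|_1\lc1$.

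Let $\{z_i\}$ be a maximal $R$-separated subset of $\Hn$, and partition $\Hn$ into measurable sets $\Omega_i\subset z_iB_R$. The balls $z_iB_{3R}$ have bounded overlap, and
\[
|W\ff|\le\sum_i\one_{z_iB_{3R}}|W(\one_{\Omega_i}\ff)|+\int_{-R}^R|f_t|*|\kappa_t\one_{B_{2R}^c}|\,dt .
\]
By \eqref{eq:local} and left invariance, the sum has $L^p$ norm at most a constant times $R^{d\gamma}(\sum_i\|\one_{\Omega_i}\ff\|^p)^{1/p}=R^{d\gamma}\|\ff\|$. The last term has $L^p$ norm at most a constant times $\int_{-R}^R\|f_t\|_p\,dt\lc R^{1/2}\|\ff\|$, by Cauchy--Schwarz and Minkowski's inequality. This is acceptable since $d\gamma>1$.
\end{proof}

\section{The twisted Laplacian and a spectral decomposition}\label{sec:twisted}

\subsection{The Laguerre expansion}
We recall the following facts from \cite[Ch.~1--2]{Th}; see also \cite[Sec.~2]{Ni1}. The partial Fourier transform $f^\mu(x)=\int f(x,u)e^{-i\mu u}du$ turns $L$ into the twisted Laplacian $L^\mu$ on $\R^{2n}$. For $\mu\neq0$ and every bounded Borel function $G$,
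\begin{equation}\label{eq:calculus}
(G(\sqrt L)f)^\mu=\sum_{k=0}^\infty G(\rho_k(\mu))\,P_k^\mu f^\mu,\qquad \rho_k(\mu)=\sqrt{(2k+n)|\mu|}.
\end{equation}
Here $P_k^\mu$ is the orthogonal projection onto the eigenspace of $L^\mu$ with eigenvalue $\rho_k(\mu)^2$. Its integral kernel is
\begin{equation}\label{eq:Pk}
P_k^\mu(x,y)=\Big(\frac{|\mu|}{2\pi}\Big)^n\varphi_k\big(|\mu|^{1/2}(x-y)\big)\,e^{\frac i2\mu\langle Jx,y\rangle},
\end{equation}
where the Laguerre functions $\varphi_k$ are determined by
\begin{equation}\label{eq:gen}
\sum_{k=0}^\infty\varphi_k(x)\zeta^k=(1-\zeta)^{-n}\exp\Big(-\frac{|x|^2}4\,\frac{1+\zeta}{1-\zeta}\Big),\qquad|\zeta|<1 .
\end{equation}
Letting $\zeta\to e^{2i|\mu|s}$ gives Mehler's formula: if $\sin\mu s\ne0$, then $e^{isL^\mu}$ has the kernel
\begin{equation}\label{eq:mehler}
\Big(\frac{i\mu}{4\pi\sin\mu s}\Big)^n\exp\Big(-\frac i4\mu|x-y|^2\cot\mu s+\frac i2\mu\langle Jx,y\rangle\Big).
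\end{equation}

Only the indices in $\Lambda(\mu)=\{k:\frac12\le\rho_k(\mu)\le2\}$ will matter. This set is empty for $|\mu|>4$, and it has $O(|\mu|^{-1})$ elements.

\begin{lemma}\label{lem:proj}
Let $\mu\ne0$ and $k\in\Lambda(\mu)$.
\begin{itemize}
\item[(i)] If $|x-y|\ge24/|\mu|$, then $|P_k^\mu(x,y)|\lc|\mu|\,e^{-|x-y|}$.
\item[(ii)] If $1\le p<\frac{2d}{d+2}$ and $g\in L^2(\R^{2n})$ is supported in a set $E$ of diameter at most $1/(2|\mu|)$, then $\|P_k^\mu g\|_2^2\lc|\mu|\,\|g\|_p^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The sign of $\mu$ affects only the unimodular factors $e^{\frac i2\mu\langle Jx,y\rangle}$, so we take $\mu>0$. Write $r=|x-y|$ and $\rho=\rho_k(\mu)$.

(i) On the circle $|\zeta|=\frac12$ we have $\operatorname{Re}\frac{1+\zeta}{1-\zeta}\ge\frac13$. Cauchy's estimate, applied to \eqref{eq:gen}, gives $|\varphi_k(x)|\le2^{k+n}e^{-|x|^2/12}$. If $r\ge24/\mu$, then $k\le2/\mu\le r/12$ and $\mu r^2/12\ge2r$. Thus $|P_k^\mu(x,y)|\le\mu^ne^{-r}\lc\mu e^{-r}$.

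(ii) Since $P_k^\mu$ is an orthogonal projection,
\[
\|P_k^\mu\|_{1\to2}^2=P_k^\mu(0,0)=\Big(\frac\mu{2\pi}\Big)^n\binom{k+n-1}{k}\lc\mu .
\]
This is the case $p=1$. Our hypothesis says that $\theta=\frac2p-1$ exceeds $\frac2d$. By interpolation with $p=1$ we may therefore assume that $\frac2d<\theta<\frac1n$.

The spectrum of $L^\mu-\rho^2$ lies in $2\mu\Z$, so $P_k^\mu$ is the mean of $e^{is(L^\mu-\rho^2)}$ over $|s|\le\frac\pi{2\mu}$. Hence
\begin{equation}\label{eq:TT}
\|P_k^\mu g\|_2^2=\frac{2\mu}\pi\operatorname{Re}\sum_\tau\langle A_\tau g,g\rangle,\qquad A_\tau=\int_{\tau/2}^\tau e^{is(L^\mu-\rho^2)}ds,
\end{equation}
where $\tau$ runs through the numbers $2^{-l}\frac\pi{2\mu}$, $l\ge0$. Clearly $\|A_\tau\|_{2\to2}\le\tau$. By \eqref{eq:mehler},
\[
|A_\tau(x,y)|=\Big|\int_{\tau/2}^\tau\Big(\frac\mu{4\pi\sin\mu s}\Big)^ne^{-i\Phi(s)}ds\Big|,\qquad\Phi(s)=\rho^2s+\tfrac14\mu r^2\cot\mu s .
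\]
The amplitude is monotone and $O(\tau^{-n})$. With the monotone function $b(s)=\big(\frac{\mu r}{2\sin\mu s}\big)^2$ we have
\[
\Phi'=\rho^2-b,\qquad\Phi''=2\mu b\cot\mu s\ge0 .
\]
Let $x,y\in E$, so that $\mu r\le\frac12$. On the interval where $b\le\frac18$, the derivative $\Phi'$ is monotone and at least $\frac18$. On the interval where $b>\frac18$ we have $\sin^2\mu s<\frac12$, and so $\Phi''\gtrsim1/\tau$. Van der Corput's lemma \cite[Ch.~VIII, \S1.2]{St} gives $|A_\tau(x,y)|\lc\tau^{-n}(1+\tau^{1/2})$. Together with the trivial bound $O(\tau^{1-n})$, this yields
\[
\|\one_EA_\tau\one_E\|_{1\to\infty}\lc\min(\tau^{1-n},\tau^{\frac12-n}).
\]
By the Riesz--Thorin theorem,
\[
|\langle A_\tau g,g\rangle|\lc\min(\tau^{1-n\theta},\tau^{1-d\theta/2})\,\|g\|_p^2 .
\]
The first exponent is positive and the second is negative. The sum in \eqref{eq:TT} is thus $O(\|g\|_p^2)$.
\end{proof}

\subsection{Decomposition in the central frequency}
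Let $\ff$ be as in \eqref{eq:local}. Put
\[
\delta_j=\frac{2^j}{4R},\qquad I_0=\{0<|\mu|\le\delta_0\},\qquad I_j=\{\delta_j/2<|\mu|\le\delta_j\}\quad(j\ge1),
\]
and
\[
g_k^\mu(x)=\int_\R\int_{-R}^Rf_t(x,u)\,e^{i(t\rho_k(\mu)-\mu u)}\,dt\,du .
\]
By \eqref{eq:calculus} we have $W\ff=\sum_{j\ge0}W_j\ff$, where
\begin{equation}\label{eq:Wj}
(W_j\ff)^\mu=\one_{I_j}(\mu)\sum_{k\in\Lambda(\mu)}\psi(\rho_k(\mu))\,P_k^\mu g_k^\mu .
\end{equation}
Only indices with $\delta_j\le8$ occur. We shall estimate $W_j\ff$ in terms of
\[
a_j(x)=\Big(\int_{I_j}|\mu|\sum_{k\in\Lambda(\mu)}|g_k^\mu(x)|^2\,d\mu\Big)^{1/2},\qquad x\in\R^{2n}.
\]

\section{The key estimates}\label{sec:key}

The first of the following two estimates concerns the horizontal variables. The second concerns the variables $u$ and $t$, for fixed $x$.

\begin{proposition}\label{prop:hor}
We have
\[
\|W_j\ff\|_{L^p(B_{3R})}\lc(\delta_j^{-2n}R^2)^\gamma\,\|a_j\|_{L^p(\R^{2n})}.
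\]
\end{proposition}

\begin{proposition}\label{prop:cen}
For every $x\in\R^{2n}$,
\[
a_j(x)\lc\delta_j^{\gamma}(R\delta_j)^{1/p'}\Big(\int_\R\Big(\int_{-R}^R|f_t(x,u)|^2dt\Big)^{p/2}du\Big)^{1/p}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Since $\frac1{p'}=\frac12-\gamma$ and $R\delta_j=2^{j-2}$, the two propositions give
\[
\|W_j\ff\|_{L^p(B_{3R})}\lc R^{d\gamma}\,2^{j(\frac12-2n\gamma)}\,\|\ff\| .
\]
We have $2n\gamma>\frac{2n}{2n+1}>\frac12$. Summing over $j\ge0$ proves \eqref{eq:local}, and Lemma~\ref{lem:loc} applies.
\end{proof}

\subsection{The horizontal variables}

\begin{proof}[Proof of Proposition~\ref{prop:hor}]
Write $\delta=\delta_j$. Let $E\subset\R^{2n}$ have diameter at most $1/(2\delta)$, and put $\ff_E=\one_E(x)\ff$. We apply Plancherel's theorem in $u$, the orthogonality of the $P_k^\mu$, Lemma~\ref{lem:proj}(ii), and finally Minkowski's inequality (recall that $p\le2$). This gives
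\begin{equation}\label{eq:L2}
\|W_j\ff_E\|_2^2\lc\int_{I_j}\sum_{k\in\Lambda(\mu)}|\mu|\,\|g_k^\mu\|_{L^p(E)}^2\,d\mu\le\|a_j\|_{L^p(E)}^2 .
\end{equation}
If $j=0$, we may take $E=\{|x|\le R\}$, and then $\ff_E=\ff$. As $|B_{3R}|\sim\delta_0^{-2n}R^2$, the claim follows from \eqref{eq:L2} and H\"older's inequality.

Now let $j\ge1$. Tile $\R^{2n}$ by cubes $E$ of diameter $1/(2\delta)$, and let $E^*$ be the $48/\delta$-neighborhood of $E$. The sets $E^*$ have bounded overlap and measure $O(\delta^{-2n})$. We split
\[
W_j\ff=\sum_E\one_{E^*}(x)\,W_j\ff_E+V,\qquad V=\sum_E\big(1-\one_{E^*}(x)\big)\,W_j\ff_E .
\]
On $B_{3R}$ we have $|u|\le9R^2$. Bounded overlap, H\"older's inequality and \eqref{eq:L2} therefore give
\[
\Big\|\sum_E\one_{E^*}W_j\ff_E\Big\|_{L^p(B_{3R})}^p\lc(\delta^{-2n}R^2)^{\gamma p}\sum_E\|W_j\ff_E\|_2^p\lc(\delta^{-2n}R^2)^{\gamma p}\|a_j\|_p^p .
\]

To estimate $V$, note that $|x-y|\ge24/|\mu|$ whenever $x\notin E^*$, $y\in E$ and $\mu\in I_j$. By \eqref{eq:Wj} and Lemma~\ref{lem:proj}(i),
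\[
|V^\mu(x)|\lc\one_{I_j}(\mu)\int e^{-|x-y|}\,|\mu|\sum_{k\in\Lambda(\mu)}|g_k^\mu(y)|\,dy .
\]
The sum has $O(|\mu|^{-1})$ terms, so $|\mu|\sum_k|g_k^\mu|\lc(|\mu|\sum_k|g_k^\mu|^2)^{1/2}$. Taking the $L^2$ norm in $\mu$, we obtain
\[
\|V(x,\cdot)\|_{L^2(\R)}\lc\int e^{-|x-y|}a_j(y)\,dy .
\]
H\"older's inequality in $u$ and Young's inequality in $x$ now give $\|V\|_{L^p(B_{3R})}\lc R^{2\gamma}\|a_j\|_p$. This suffices because $\delta\le8$.
\end{proof}

\subsection{The central variable}

\begin{proof}[Proof of Proposition~\ref{prop:cen}]
Write $\delta=\delta_j$, so that $R\delta\ge\frac14$. For $h\in L^2([-R,R])$ let $F(\rho)=\int_{-R}^Rh(t)e^{it\rho}dt$, and put
\[
S_\mu(h)=\Big(|\mu|\sum_{k\in\Lambda(\mu)}|F(\rho_k(\mu))|^2\Big)^{1/2}.
\]
We claim that
\begin{align}
\int_{|\mu|\le\delta}S_\mu(h)^2\,d\mu&\lc\delta\,\|h\|_2^2,\label{eq:avg}\\
\sup_{|\mu|\le\delta}S_\mu(h)^2&\lc R\delta\,\|h\|_2^2.\label{eq:sieve}
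\end{align}

For \eqref{eq:avg}, substitute $|\mu|=\rho^2/(2k+n)$ in the $k$th term. Only indices with $2k+n\ge1/(4\delta)$ contribute, so the integral is at most
\[
\sum_{2k+n\ge1/(4\delta)}\frac4{(2k+n)^2}\int_{1/2}^2|F(\rho)|^2\rho^3\,d\rho\lc\delta\,\|h\|_2^2 .
\]

For \eqref{eq:sieve}, write $\rho_k=\rho_k(\mu)$. Since $\rho_{k+1}^2-\rho_k^2=2|\mu|$, the intervals $Y_k=[\rho_k,\rho_k+|\mu|/2]$, $k\in\Lambda(\mu)$, do not overlap. The fundamental theorem of calculus gives
\[
\frac{|\mu|}2\,|F(\rho_k)|^2\le\int_{Y_k}|F|^2+|\mu|\int_{Y_k}|FF'| .
\]
Summing over $k$ and using $\|F'\|_2\le R\|F\|_2$, we find $S_\mu(h)^2\lc(1+R|\mu|)\|h\|_2^2$. This proves the claim.

Now fix $x$, and let $H(u)\in L^2([-R,R])$ be the function $t\mapsto f_t(x,u)$. Then
\[
a_j(x)^2=\int_{I_j}S_\mu\big(\widehat H(\mu)\big)^2\,d\mu,\qquad\widehat H(\mu)=\int H(u)e^{-i\mu u}du .
\]
Thus $a_j(x)$ is the norm of the image of $H$ under a linear map into a Hilbert space. Minkowski's inequality and \eqref{eq:avg} show that this map has norm $O(\delta^{1/2})$ on $L^1_u(L^2_t)$. By \eqref{eq:sieve} and Plancherel's theorem, it has norm $O((R\delta)^{1/2})$ on $L^2_u(L^2_t)$. By the Riesz--Thorin theorem for Hilbert space valued functions, its norm on $L^p_u(L^2_t)$ is at most a constant times
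\[
\delta^{\frac12(\frac2p-1)}(R\delta)^{\frac12\cdot\frac2{p'}}=\delta^\gamma(R\delta)^{1/p'}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ca} A. Carbery, \emph{Variants of the Calder\'on--Zygmund theory for $L^p$-spaces}, Rev. Mat. Iberoamericana \textbf{2} (1986), 381--396.

\bibitem{Ch} M. Christ, \emph{$L^p$ bounds for spectral multipliers on nilpotent groups}, Trans. Amer. Math. Soc. \textbf{328} (1991), 73--81.

\bibitem{CS} M. Cowling and A. Sikora, \emph{A spectral multiplier theorem for a sublaplacian on $\mathrm{SU}(2)$}, Math. Z. \textbf{238} (2001), 1--36.

\bibitem{Fe} C. Fefferman, \emph{A note on spherical summation multipliers}, Israel J. Math. \textbf{15} (1973), 44--52.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. \textbf{129} (1972), 137--193.

\bibitem{Ga} P. X. Gallagher, \emph{The large sieve}, Mathematika \textbf{14} (1967), 14--20.

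\bibitem{He} W. Hebisch, \emph{Multiplier theorem on generalized Heisenberg groups}, Colloq. Math. \textbf{65} (1993), 231--239.

\bibitem{Hu} A. Hulanicki, \emph{A functional calculus for Rockland operators on nilpotent Lie groups}, Studia Math. \textbf{78} (1984), 253--266.

\bibitem{JLR} E. Jeong, S. Lee and J. Ryu, \emph{Sharp $L^p$--$L^q$ estimate for the spectral projection associated with the twisted Laplacian}, Publ. Mat. \textbf{66} (2022), 831--855.

\bibitem{KR} H. Koch and F. Ricci, \emph{Spectral projections for the twisted Laplacian}, Studia Math. \textbf{180} (2007), 103--110.

\bibitem{Ma} J. M. Martell, \emph{Sharp maximal functions associated with approximations of the identity in spaces of homogeneous type and applications}, Studia Math. \textbf{161} (2004), 113--145.

\bibitem{MMN} A. Martini, D. M\"uller and S. Nicolussi Golo, \emph{Spectral multipliers and wave equation for sub-Laplacians: lower regularity bounds of Euclidean type}, J. Eur. Math. Soc. \textbf{25} (2023), 785--843.

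\bibitem{MM} G. Mauceri and S. Meda, \emph{Vector-valued multipliers on stratified groups}, Rev. Mat. Iberoamericana \textbf{6} (1990), 141--154.

\bibitem{Me} R. Melrose, \emph{Propagation for the wave group of a positive subelliptic second-order differential operator}, Hyperbolic equations and related topics (Katata/Kyoto, 1984), Academic Press, 1986, 181--192.

\bibitem{Mu} D. M\"uller, \emph{A restriction theorem for the Heisenberg group}, Ann. of Math. (2) \textbf{131} (1990), 567--587.

\bibitem{MNSS} D. M\"uller, L. Niedorf, A. Seeger and B. Stovall, \emph{Bochner--Riesz means on the Heisenberg group}, arXiv:2607.02189 (2026).

\bibitem{MSe} D. M\"uller and A. Seeger, \emph{Sharp $L^p$ bounds for the wave equation on groups of Heisenberg type}, Anal. PDE \textbf{8} (2015), 1051--1100.

\bibitem{MSt} D. M\"uller and E. M. Stein, \emph{On spectral multipliers for Heisenberg and related groups}, J. Math. Pures Appl. (9) \textbf{73} (1994), 413--440.

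\bibitem{Ni1} L. Niedorf, \emph{An $L^p$-spectral multiplier theorem with sharp $p$-specific regularity bound on Heisenberg type groups}, J. Fourier Anal. Appl. \textbf{30} (2024); arXiv:2203.01307.

\bibitem{Ni2} L. Niedorf, \emph{Restriction type estimates on general two-step stratified Lie groups}, arXiv:2304.12960.

\bibitem{Se} A. Seeger, \emph{Some inequalities for singular convolution operators in $L^p$-spaces}, Trans. Amer. Math. Soc. \textbf{308} (1988), 259--272.

\bibitem{St} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{SZ} K. Stempak and J. Zienkiewicz, \emph{Twisted convolution and Riesz means}, J. Anal. Math. \textbf{76} (1998), 93--107.

\bibitem{Th} S. Thangavelu, \emph{Lectures on Hermite and Laguerre expansions}, Mathematical Notes 42, Princeton University Press, 1993.

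\end{thebibliography}

\end{document}
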